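\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{bigthm}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Proposition}[Lemma]{\sc Proposition}
\newtheorem{Corollary}[Lemma]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{\sc Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\scA}{\mathcal A}
\newcommand{\scE}{\mathcal E}
\newcommand{\scK}{\mathcal K}
\newcommand{\scM}{\mathcal M}
\newcommand{\scN}{\mathcal N}
\newcommand{\scQ}{\mathcal Q}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Similarity of Hilbert modules and curvature}
\author{Claude}
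\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B13, 47B20, 46E22, 47B32, 30H20}
\keywords{Hilbert modules, Cowen--Douglas class, curvature, similarity,
hyponormal operators, quotient modules}

\begin{document}

\begin{abstract}
Let $\scM$ be a Hilbert module in the Cowen--Douglas class of the disc
on which the coordinate function acts as a hyponormal contraction, and
whose curvature is bounded relative to the Poincar\'e metric. We show
that $\scM$ consists precisely of the holomorphic functions for which
an explicit norm, built from the metric and the curvature of its
bundle, is finite. It follows that two such modules of rank one are
similar if and only if the difference of their curvatures is the
Laplacian of a bounded function. We also find the range of this
invariant. Examples show that neither hyponormality nor the bound on
the curvature can be omitted. As applications, we classify up to
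similarity the invariant subspaces of index one of the Bergman space,
and a family of quotient modules of arbitrary multiplicity over the
bi-disc algebra.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert space of holomorphic functions, viewed as a module over an
algebra of multipliers, carries a good deal of geometry. The
eigenvectors of the adjoint action form a hermitian holomorphic vector
bundle, and Cowen and Douglas \cite{CD} showed that this bundle
determines the module up to unitary equivalence. In rank one, the
curvature alone does so. Douglas and Misra \cite{DM} carried this
programme over to the quotient of a module by the functions vanishing
to order $k$ on a hypersurface. For $k=2$, their invariants are the
tangential curvature, the transverse curvature and a second
fundamental form. Submanifolds of higher codimension are treated in
\cite{Deb}.

These results concern isometric isomorphisms, and they are local. The
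isomorphisms of the category of Hilbert modules, however, are the
bounded invertible module maps, or \emph{similarities}. Their existence
is a global question, and the problem of deciding it from the curvature
is as old as the subject. A criterion in terms of the ratio of the two
curvatures was conjectured in \cite[4.35]{CD} and disproved by Clark
and Misra \cite{CM1,CM2}. Douglas raised the problem again in
\cite{Do}. For modules of rank one over the unit disc $\D$, with
curvatures $\scK$ and $\tilde\scK$, an easy necessary condition is
\begin{equation}\label{pot}
\tilde\scK-\scK=\ddb\psi\quad\text{for some bounded real function }\psi .
\end{equation}

Kwon and Treil \cite{KT} proved that \eqref{pot} is sufficient when one
module is the Hardy module and the other is contractive. Douglas, Kwon
and Treil \cite{DKT} did the same for a weighted Bergman module of
integer weight, assuming a matching hypercontractivity condition on
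the other module; see also \cite{HJK}. In these theorems one module is
a fixed homogeneous model and the other is a quotient of a multiple of
it. This makes the question a corona problem, to which the method of
Treil and Wick \cite{TW} applies. Further criteria for special classes
are in \cite{JJK,JKSX,JJKwX}. To our knowledge, no curvature criterion
has been available even for two invariant subspaces of the Bergman
space. Zhu \cite{Zhu} found those which are similar to the whole space
and asked when two of them are similar to each other; partial results
are in \cite{JJKX}.

In this paper we prove that \eqref{pot} is sufficient for \emph{any}
two hyponormal modules of bounded curvature. This class contains all
the invariant subspaces of index one of the Bergman space, so Zhu's
question is answered for these. We determine which curvatures occur,
and we show that the criterion is false if either hypothesis is
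dropped. We then return to the quotient modules of \cite{DM} along the
diagonal of the bi-disc, where it turns out that only the tangential
curvature matters for similarity.

Instead of comparing a module with a model, we recover its norm, up to
equivalence, from its bundle. This works in every rank. The main point
is that hyponormality lets us estimate the curvature by square
functions of the defect operators. Some of the tools are borrowed. We
use Putinar's $\dbar$-argument for hyponormal operators \cite{Pu}, the
second defect operator of Agler \cite{Ag}, the exponential weight of
Uchiyama's lemma (cf.\ \cite[Appendix 3]{Ni}), and a weighted
$\dbar$-estimate of the kind proved by Berndtsson \cite{Be}. The lower
bound in Proposition \ref{division}(iii), and its bearing on boundary
values, were studied by Aleman, Richter and Sundberg \cite{ARS}.

\section{Main Results}

\subsection{}
A Hilbert module $\scM$ is in the class ${\rm B}_n(\D)$ if it is a
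Hilbert space of holomorphic functions $f:\D\to\C^n$ such that the
evaluations $e_z:\scM\to\C^n$ are bounded and onto, the operator $T$ of
multiplication by the coordinate function is bounded, and
$\ran(T-z)=\ker e_z$ for $z\in\D$. The adjoints of these operators $T$
make up the Cowen--Douglas class. Two modules are \emph{similar} if
there is a bounded invertible module map between them.

Let $K(z,w)=e_ze_w^*$ be the reproducing kernel. Without arguments, $K$
stands for $K(z,z)$. The spaces $E_z=\ran e_z^*=\ker(T-z)^*$ are the
fibers of the bundle of $\scM$, and $K$ is its metric. The
\emph{curvature} is the self-adjoint operator $\scK(z)$ on $E_z$ given
by
\begin{equation}\label{curv}
\inner{\scK(z)e_z^*\xi}{e_z^*\xi}
=\inner{(\ddb K-\partial K\,K^{-1}\dbar K)\xi}{\xi},\qquad \xi\in\C^n .
\end{equation}
Thus $\tr\scK=\ddb\log\det K$. We have chosen the sign so that
$\scK\ge0$.

Throughout, $\delta=1-|z|^2$, $dA$ is area measure divided by $\pi$,
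$d\lambda=\delta^{-2}dA$, and $m_r(u)$ is the mean of $u$ over the
circle $|z|=r$. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$,
and $X\asymp Y$ if also $Y\lesssim X$. The Hardy module has curvature
$\delta^{-2}$, and we call
$$
\scE(z)=\delta^2\scK(z)-I
$$
the \emph{excess curvature}. It is nonnegative if $\|T\|\le1$.

\begin{Definition}
A module in ${\rm B}_n(\D)$ is \emph{hyponormal} if $\|T\|\le1$ and
$T^*T\ge TT^*$. It has \emph{bounded curvature} if $\scE$ is bounded.
It is \emph{regular} if it has both properties.
\end{Definition}

The norm of a hyponormal operator is its spectral radius, so the
condition $\|T\|\le1$ only says that the spectrum is $\overline\D$.
Contractive subnormal modules are hyponormal. For $\nu\ge1$, the module
$\scM^{(\nu)}$ with kernel $(1-z\bar w)^{-\nu}$ is regular, and
$\scE=\nu-1$.

\subsection{}
For any holomorphic $f:\D\to\C^n$, put $\hat f(z)=e_z^*K^{-1}f(z)\in
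E_z$, so that $\|\hat f\|^2=\inner{K^{-1}f}{f}$. Define
\begin{equation}\label{N}
N(f)^2=\limsup_{r\to1}\,m_r\big(\delta^{-1}\|\hat f\|^2\big)
+\int_\D\inner{\scE\hat f}{\hat f}\,d\lambda .
\end{equation}
Only the metric and its curvature enter this expression. For
$\scM^{(\nu)}$ it is the usual Hardy or weighted Bergman norm.

\begin{bigthm}\label{norm}
Let $\scM$ be a regular module in ${\rm B}_n(\D)$. A holomorphic
function $f:\D\to\C^n$ belongs to $\scM$ if and only if $N(f)<\infty$.
Moreover, $N$ is an equivalent Hilbert space norm on $\scM$, in which
$T$ is subnormal.
\end{bigthm}

The classification in rank one is as follows.

\begin{bigthm}\label{main}
Let $\scM$ and $\tilde\scM$ be hyponormal modules in ${\rm B}_1(\D)$,
at least one of which has bounded curvature. The following are
equivalent:
\begin{enumerate}
\item[(a)] $\scM$ and $\tilde\scM$ are similar;
\item[(b)] $\tilde\scK-\scK=\ddb\psi$ for a bounded real function $\psi$;
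\item[(c)] $\tilde K\asymp|g|^2K$ for a holomorphic function $g$.
\end{enumerate}
For any $g$ as in {\rm (c)} we have $\tilde\scM=g\scM$.

Furthermore, if $\varepsilon\ge0$ is any bounded smooth function on
$\D$, there is a regular subnormal module in ${\rm B}_1(\D)$ with
$\scK-(1+\varepsilon)\delta^{-2}=\ddb\psi$ for a bounded $\psi$.
\end{bigthm}

Hence the similarity classes of regular modules of rank one correspond
bijectively to the bounded smooth functions $\varepsilon\ge0$, taken
modulo the functions $\delta^2\ddb\psi$ with $\psi$ bounded.

Let us say that $\scE$ is \emph{pinched} if
$(\tr\scE)I\lesssim\scE$. This is automatic in rank one. For a regular
module of any rank, it holds if $\scE\ge cI$ for some $c>0$.

\begin{bigthm}\label{rank}
Let $\scM$ and $\tilde\scM$ be hyponormal modules in ${\rm B}_n(\D)$
with pinched excess curvatures, at least one of which is bounded. They
are similar if and only if $\tilde K\asymp\Phi K\Phi^*$ for a
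holomorphic map $\Phi:\D\to GL_n(\C)$. For any such $\Phi$ we have
$\tilde\scM=\Phi\scM$.
\end{bigthm}

\subsection{}
Let $\scM_1$ and $\scM_2$ be in ${\rm B}_1(\D)$, with kernels $K_i$ and
curvatures $\scK_i$. Their tensor product is a module of functions on
$\D^2$. Let $\scQ_k(\scM_1,\scM_2)$ be its quotient by the functions
vanishing to order $k$ on the diagonal. The tangential curvature, in
the sense of \cite{DM}, is $\scK_{\rm tan}=\scK_1+\scK_2$.

\begin{bigthm}\label{quot}
Let $\scM_1,\scM_2,\tilde\scM_1,\tilde\scM_2$ be regular modules of
rank one, and let $k\ge1$. The modules $\scQ_k(\scM_1,\scM_2)$ and
$\scQ_k(\tilde\scM_1,\tilde\scM_2)$ over the bi-disc algebra are
similar if and only if $\tilde\scK_{\rm tan}-\scK_{\rm tan}=\ddb\psi$
for a bounded real function $\psi$.
\end{bigthm}

Finally, neither hypothesis of Theorem \ref{main} can be removed.

\begin{bigthm}\label{sharp}
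{\rm (i)} There is a contractive module in ${\rm B}_1(\D)$ which is not
similar to the Bergman module $\scM^{(2)}$, although the ratio of the
two metrics and the ratio of the two curvatures both tend to $1$ as
$|z|\to1$.

{\rm (ii)} There are two contractive subnormal modules in
${\rm B}_1(\D)$ which are not similar, although $\tilde K\asymp K$.
\end{bigthm}

\section{Reproducing kernels, defect operators and curvature}

\subsection{}
Let $\scM$ be a contractive module in ${\rm B}_n(\D)$. Put
$D=(I-T^*T)^{1/2}$ and $D_*=(I-TT^*)^{1/2}$. For $z\in\D$, set
$$
R=(I-\bar zT)^{-1},\quad V=(T-z)R,\quad p=\delta R,\quad
\Delta=I-V^*V,\quad \Delta_*=I-VV^* .
$$
We suppress the dependence on $z$. Multiplying out gives
\begin{equation}\label{alg}
p=I+\bar zV,\quad Tp=V+z,\quad
\Delta=\delta R^*D^2R,\quad \Delta_*=\delta RD_*^2R^* .
\end{equation}
The contraction $V$ is injective with closed range $\ker e_z$.
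Therefore $G=(V^*V)^{-1}=I+\Delta G$ is defined, and the orthogonal
projection $P$ onto $E_z$ satisfies
\begin{equation}\label{P}
P=I-VGV^*\le\Delta_* .
\end{equation}
If $f\in\scM$, then $\hat f=Pf$.

\begin{Lemma}\label{deriv}
For every holomorphic $f:\D\to\C^n$ we have
$\delta\,\dbar\hat f=VG\hat f$ and $\partial\hat f\in E_z$. Moreover,
$\inner{\scE x}{x}=\inner{\Delta Gx}{x}$ for $x\in E_z$.
\end{Lemma}

\begin{proof}
Differentiating $P(T-z)=0$ gives $(\dbar P)(I-P)=0$, and
differentiating $P^2=P$ gives $P(\dbar P)P=0$. So the range of
$\dbar P$ lies in $\ran V$. Since $\delta\,\dbar V^*=-p^*$ and
$V^*P=0$, we have $V^*(\delta\,\dbar P)=p^*P=P$. Hence
$$
\delta\,\dbar P=VGP,\qquad \delta\,\partial P=PGV^* .
$$
Locally $f(z)=e_zF(z)$ with $F$ holomorphic and $\scM$-valued. Then
$\hat f=PF$, and the first two assertions follow. For $x=e_z^*\xi$, the
right side of \eqref{curv} equals
$\|(I-P)\dbar e_z^*\xi\|^2=\|(\dbar P)x\|^2=\delta^{-2}\inner{Gx}{x}$.
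\end{proof}

\subsection{}
For $f$ holomorphic, put
$$
u=\delta^{-1}\|\hat f\|^2,\qquad
\nabla f=\delta^2\partial(\hat f/\delta)
=\delta\,\partial\hat f+\bar z\hat f\in E_z .
$$
As $\dbar\hat f\perp\hat f$, we have
$\partial\|\hat f\|^2=\inner{\partial\hat f}{\hat f}$ and
$\ddb\|\hat f\|^2=\|\partial\hat f\|^2-\|\dbar\hat f\|^2$. By Lemma
\ref{deriv}, this gives
\begin{equation}\label{bochner}
\delta^2\partial u=\inner{\nabla f}{\hat f},\qquad
\delta^3\ddb u=\|\nabla f\|^2-\inner{\scE\hat f}{\hat f}.
\end{equation}
We use Green's formula in the form
\begin{equation}\label{green}
\int_{|z|<r}(r^2-|z|^2)\,\ddb v\,dA+\int_{|z|<r}v\,dA=r^2m_r(v).
\end{equation}
Take $v=u$ and let $r\to1$. By monotone convergence, $N(f)$ is finite
if and only if the right side of
\begin{equation}\label{LP}
N(f)^2=\int_\D\|\nabla f\|^2\,d\lambda+\int_\D u\,dA
\end{equation}
is finite. In that case \eqref{LP} holds, and the upper limit in
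\eqref{N} is a limit.

\begin{Lemma}\label{gauge}
Let $\phi$ be smooth and real on $\D$, with $\delta^2|\ddb\phi|\le L$.
There is a holomorphic $h$ such that $\phi_0=\phi-2\re h$ satisfies
$\phi_0(0)=0$ and $\delta|\partial\phi_0|\le CL$, where $C$ is an
absolute constant.
\end{Lemma}

\begin{proof}
The function
$$
v(z)=\int_\D\frac{\ddb\phi(\zeta)}{z-\zeta}
\Big(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Big)^2dA(\zeta)
$$
solves $\dbar v=\ddb\phi$. Since
$|1-\bar\zeta z|\gtrsim\delta(z)+|z-\zeta|$, we have
$|v|\le CL/\delta$. Take $h'=\partial\phi-v$ and $h(0)=\phi(0)/2$.
\end{proof}

\subsection{}
The inverse of an invertible hyponormal operator is hyponormal. Hence,
if $T$ is hyponormal, so is each of the operators $V$. In other words,
\begin{equation}\label{hypo}
\Delta\le\Delta_* .
\end{equation}

\begin{Proposition}\label{division}
For a hyponormal module in ${\rm B}_n(\D)$, the following are
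equivalent:
\begin{enumerate}
\item[(i)] the curvature is bounded;
\item[(ii)] $\delta^2(\tr\scK-\ddb\psi)$ is bounded for some bounded
smooth real function $\psi$;
\item[(iii)] there is $c>0$ such that $\|Vf\|\ge c\|f\|$ for all
$z\in\D$ and $f\in\scM$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Lemma \ref{deriv}.
Assume (ii). Composing the functions in $\scM$ with a suitable
automorphism of $\D$ replaces $T$ by $V$ and preserves the two bounds
in (ii). So it is enough to prove $\|f\|\lesssim\|Tf\|$, with a
constant depending only on these bounds and on $n$.

Apply Lemma \ref{gauge} to $\log\det K-\psi$, and multiply the
functions in $\scM$ by $e^{-h/n}$. We may then assume that
$\det K\asymp1$ for $|z|\le1/2$. Let $s=e_0^*K(0,0)^{-1/2}$, an
isometry from $\C^n$ into $\scM$, and let $s(z)=e_zs$. Then
$s(z)s(z)^*\le K$, with equality at $0$. The holomorphic function
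$\det s(z)$ is thus bounded for $|z|\le1/2$ and bounded below at $0$.
By the Schwarz lemma it is bounded below on a disc $|z|\le r_0$ of
controlled radius. There the contraction $K^{-1/2}s(z)$ has determinant
bounded below, and hence a bounded inverse. Consequently
$\|s(z)^{-1}e_z\|\lesssim1$.

Given $f\in\scM$, the function $w(z)=Tf-s\,s(z)^{-1}e_zTf$ is
holomorphic for $|z|<r_0$, with $w(z)\in\ker e_z$ and
$\|w(z)\|\lesssim\|Tf\|$. Since $T-z$ has holomorphic left inverses
locally, $w(z)=(T-z)v(z)$ with $v$ holomorphic. Also $v(0)=f$.

We now follow \cite{Pu}. Fix a smooth $\chi$, supported in $|z|<r_0$
and equal to $1$ near $0$, and put
$$
U=\chi v+(\dbar\chi)(T-z)^*v .
$$
Then $U$ has compact support, $U(0)=f$, and
$\dbar U=(\dbar^2\chi)(T-z)^*v$. By hyponormality,
$\|(T-z)^*v\|\le\|w\|$. The Cauchy--Pompeiu formula gives
$\|f\|\le\int|z|^{-1}\|\dbar U\|\,dA\lesssim\|Tf\|$.
\end{proof}

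\section{The norm of a regular module}

In this section $\scM$ is regular, and $c$ is the constant of
Proposition \ref{division}(iii). Thus $G\le c^{-2}I$.

\subsection{}
We need three square function estimates. The first two hold for every
contraction. The third uses hyponormality, through the inequality
\begin{equation}\label{second}
V^*\Delta V\le V^*\Delta_*V=\Delta-\Delta^2 .
\end{equation}

\begin{Lemma}\label{square}
For $f\in\scM$, each of the integrals
$$
\int_\D\|\Delta^{1/2}pf\|^2d\lambda,\qquad
\int_\D\|\Delta_*^{1/2}p^*f\|^2d\lambda,\qquad
\int_\D\|\Delta f\|^2d\lambda
$$
is at most $\|f\|^2$.
\end{Lemma}

\begin{proof}
Let $d_j=\|DT^jf\|^2$, so that $\sum d_j\le\|f\|^2$. We have
$R^2=\sum(j+1)\bar z^jT^j$. By \eqref{alg}, the first integral is
$$
\int_\D\delta\,\|DR^2f\|^2dA=\sum_{j\ge0}\frac{j+1}{j+2}\,d_j\le\|f\|^2 .
$$
The second is treated in the same way, with $T^*$ in place of $T$.

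For the third, \eqref{second} and \eqref{alg} give
$$
\Delta^2\le\Delta-V^*\Delta V=\delta^2R^{*2}(D^2-T^*D^2T)R^2 .
$$
In particular $D^2-T^*D^2T\ge0$. So the third integral is at most
$\sum(j+1)(d_j-d_{j+1})\le\sum d_j$.
\end{proof}

\begin{Proposition}\label{upper}
For $f\in\scM$ we have $N(f)\lesssim\|f\|$.
\end{Proposition}

\begin{proof}
By \eqref{P} and \eqref{alg}, $u\le\|D_*R^*f\|^2$. Hence
$m_r(u)\le\sum\|D_*T^{*j}f\|^2\le\|f\|^2$.

To estimate the integral in \eqref{N}, we split the projection $P$ into
three terms, one for each square function. By \eqref{alg},
$p^*T^*-\bar z\Delta=V^*+\bar zV^*V$. Multiplying on the left by $VG$
and using \eqref{P}, we obtain
\begin{equation}\label{key}
P=p-VG\,(p^*T^*-\bar z\Delta).
\end{equation}
By \eqref{second}, for every $x\in\scM$,
$$
\|\Delta^{1/2}VGx\|^2\le\inner{(\Delta-\Delta^2)Gx}{Gx}
=\inner{\Delta Gx}{x}\le c^{-2}\|\Delta^{1/2}x\|^2 .
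$$
Together with \eqref{key} and \eqref{hypo}, this yields
$$
\|\Delta^{1/2}Pf\|\le\|\Delta^{1/2}pf\|
+c^{-1}\|\Delta_*^{1/2}p^*T^*f\|+c^{-1}\|\Delta f\| .
$$
By Lemma \ref{deriv},
$\inner{\scE\hat f}{\hat f}\le c^{-2}\|\Delta^{1/2}Pf\|^2$. Lemma
\ref{square} now gives
$$
\int_\D\inner{\scE\hat f}{\hat f}\,d\lambda\le c^{-2}(1+2/c)^2\|f\|^2 .
$$
This completes the proof.
\end{proof}

\subsection{}
For the converse we do not know beforehand that $f$ lies in $\scM$. We
therefore argue by duality.

\begin{Proposition}\label{lower}
If $f:\D\to\C^n$ is holomorphic and $N(f)<\infty$, then $f\in\scM$ and
$\|f\|\le(3+1/c)N(f)$.
\end{Proposition}

\begin{proof}
Take finitely many $a_j\in\D$ and $\xi_j\in\C^n$, and put
$$
g=\sum_je_{a_j}^*\xi_j,\qquad \ell=\sum_j\inner{f(a_j)}{\xi_j}.
$$
By the Riesz representation theorem, it suffices to prove that
$|\ell|\le(3+1/c)N(f)\|g\|$.

Let $\gamma(z)=\sum_j(\bar a_j-\bar z)^{-1}e_{a_j}^*\xi_j$. Then
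$(T-z)^*\gamma=g$, and so $\delta V^*\gamma=p^*g$. Apply the
Cauchy--Pompeiu formula on $|z|<r$, at the point $a_j$, to the function
$\inner{\hat f(z)}{e_{a_j}^*\xi_j}$. Its value at $a_j$ is
$\inner{f(a_j)}{\xi_j}$. The boundary integral tends to $0$ as $r\to1$,
because $m_r(\|\hat f\|^2)=(1-r^2)m_r(u)\to0$. Summing over $j$ and
using Lemma \ref{deriv}, we get
\begin{equation}\label{repr}
\ell=\lim_{r\to1}\int_{|z|<r}\inner{\dbar\hat f}{\gamma}\,dA
=\lim_{r\to1}\int_{|z|<r}\inner{G\hat f}{p^*g}\,d\lambda .
\end{equation}

We write $G=I+\Delta G$ and treat the two terms separately. The
operator $\Delta G$ is positive, and $\Delta G\le c^{-2}\Delta_*$ by
\eqref{hypo}. Thus
$$
|\inner{\Delta G\hat f}{p^*g}|
\le c^{-1}\inner{\scE\hat f}{\hat f}^{1/2}\|\Delta_*^{1/2}p^*g\| .
$$
By Lemma \ref{square}, this term contributes at most
$c^{-1}N(f)\|g\|$ to \eqref{repr}.

It remains to consider $\Psi=\inner{\hat f}{p^*g}$. We have
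$\delta^{-2}\Psi=\inner{R(\hat f/\delta)}{g}$, and $R$ is
anti-holomorphic in $z$. Hence
$\partial(\delta^{-2}\Psi)=\delta^{-3}\inner{\nabla f}{p^*g}$. Multiply
by $z(r^2-|z|^2)$ and integrate by parts over $|z|<r$. The result is
$$
r^2\int_{|z|<r}\Psi\,d\lambda
=\int_{|z|<r}\frac{r^2-|z|^2}{\delta}\,
\inner{z\nabla f+2\delta\hat f}{p^*g}\,d\lambda .
$$
The vector $z\nabla f+2\delta\hat f$ lies in $E_z$, and its norm in
$L^2(\lambda)$ is at most $3N(f)$ by \eqref{LP}. Also
$\|Pp^*g\|\le\|\Delta_*^{1/2}p^*g\|$ by \eqref{P}. By Lemma
\ref{square}, the right side is at most $3N(f)\|g\|$ in modulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Propositions \ref{upper} and \ref{lower} give the description of $\scM$
and the equivalence of the norms. On $\scM$, both terms in \eqref{N}
are quadratic forms. The operator $T$ is isometric for the first one.
The second is the integral of $f$ against a positive matrix weight. So,
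in the norm $N$, the operator $T$ is a restriction of the direct sum of
an isometry and a normal operator. It is therefore subnormal.
\end{proof}

\section{Similarity and the range of the invariant}

\subsection{}
Comparable metrics need not have comparable excess curvatures. What we
show is that they nevertheless give equivalent norms \eqref{N}.

\begin{proof}[Proof of Theorem \ref{rank}]
Let $X:\scM\to\tilde\scM$ be a similarity. It maps $\ran(T-z)$ onto
$\ran(\tilde T-z)$. Hence $\tilde e_zX=\Phi(z)e_z$ with $\Phi$
holomorphic and invertible, and
$\Phi K\Phi^*=\tilde e_zXX^*\tilde e_z^*\asymp\tilde K$. This argument
applies to any two modules in ${\rm B}_n(\D)$.

Conversely, let $\Phi$ be given. Replacing $\scM$ by the unitarily
equivalent module $\Phi\scM$, we may assume that $\tilde K\asymp K$.
Then $\psi=\log(\det\tilde K/\det K)$ is bounded, and
$$
\delta^2\ddb\psi=\tr\tilde\scE-\tr\scE .
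$$
By Proposition \ref{division}, both modules are regular.

Let $f\in\scM$. Where $f\ne0$, \eqref{bochner} and the Cauchy--Schwarz
inequality give $\delta^2\ddb\log u\ge-\tr\scE$. For $v=e^\psi u$ we
have $\ddb v\ge v\,\ddb\log v$ there. By continuity it follows that
$$
\delta^2\ddb v\ge(\tr\tilde\scE-2\tr\scE)\,v
$$
on all of $\D$. Insert this in \eqref{green} and let $r\to1$. Since
$\psi$ is bounded and $\scE$ is pinched,
$$
\int_\D(\tr\tilde\scE)\|\hat f\|^2d\lambda\lesssim
\lim_{r\to1}m_r(u)+\int_\D(\tr\scE)\|\hat f\|^2d\lambda\lesssim N(f)^2 .
$$
As $\tilde K\asymp K$, we conclude that $\tilde N(f)\lesssim N(f)$. By
Theorem \ref{norm}, $\scM$ is boundedly contained in $\tilde\scM$. The
reverse inclusion follows by symmetry.
\end{proof}

\subsection{}
Next we construct a module with a prescribed metric, up to a bounded
factor.

\begin{Proposition}\label{exist}
Let $\phi$ be smooth and real on $\D$, with
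$\varepsilon=\delta^2\ddb\phi$ nonnegative and bounded. There is a
contractive subnormal module in ${\rm B}_1(\D)$ with
$K\asymp e^\phi/\delta$.
\end{Proposition}

\begin{proof}
For $f$ holomorphic, put $u=|f|^2e^{-\phi}$ and
$\sigma=|f'-f\partial\phi|^2e^{-\phi}$. Then
$\ddb u=\sigma-\varepsilon\delta^{-2}u$. Let $\scM_\phi$ be the Hilbert
space of holomorphic functions with
\begin{equation}\label{Mphi}
\|f\|^2=\int_\D(\delta\sigma+u)\,dA
=\lim_{r\to1}m_r(u)+\int_\D\varepsilon\delta u\,d\lambda<\infty .
\end{equation}
The two expressions agree by \eqref{green}, as in \eqref{LP}. The first
shows that $\scM_\phi$ is complete and has bounded evaluations. The
second shows that $T$ is a subnormal contraction, as in the proof of
Theorem \ref{norm}, and that $\ran(T-z)=\ker e_z$. It remains to
estimate $K$.

We first reduce the estimate to the origin. Let $f\in\scM_\phi$. The
function $\delta|\ddb u|$ is integrable and the means of $u$ are
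bounded. So $u$ is the sum of a Poisson integral $H[\beta]$ and a
difference of Green potentials, where $\beta$ is the weak-$*$ limit of
the measures $u(r\zeta)|d\zeta|/2\pi$ on $\T$. Let $\theta$ be an
automorphism of $\D$. The corresponding measure $\beta'$ for
$u\circ\theta$ satisfies $H[\beta']=H[\beta]\circ\theta$. Therefore
$$
\int_\T|\theta'|\,d\beta'=H[\beta'](\theta^{-1}(0))=\beta(\T).
$$
Hence $f\mapsto(f\circ\theta)\sqrt{\theta'}$ preserves both terms on
the right of \eqref{Mphi}, and is unitary from $\scM_\phi$ onto
$\scM_{\phi\circ\theta}$. So it suffices to show that
$K(0,0)\asymp e^{\phi(0)}$, with constants depending only on
$\sup\varepsilon$.

By Lemma \ref{gauge} we may assume that $|\phi|\lesssim1$ for
$|z|\le3/4$. Then $|f(0)|^2\lesssim\int u\,dA\le\|f\|^2$. We must find
$f$ with $f(0)=1$ and $\|f\|\lesssim1$.

Fix $3/4<r<1$; integrals are now over $|z|<r$. Put $\rho=r^2-|z|^2$,
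$\omega=\phi+|z|^2$ and $\kappa=\ddb\omega$. Then $\kappa\ge1$ and
$\kappa\rho^2\lesssim1$. Let $\alpha$ be smooth for $|z|\le r$ and
holomorphic near $|z|=r$. We have
$$
\ddb(|\alpha|^2e^\omega)
=\big(|\partial\alpha+\alpha\partial\omega|^2+|\dbar\alpha|^2
+\kappa|\alpha|^2\big)e^\omega
+2\re\big(\bar\alpha\,\partial(e^\omega\dbar\alpha)\big).
$$
Apply \eqref{green}, and integrate the last term by parts. This gives
$$
\int(1+\kappa\rho)|\alpha|^2e^\omega dA\le m_r(|\alpha|^2e^\omega)
+\int\big(\rho|\dbar\alpha|^2+2|\alpha||\dbar\alpha|\big)e^\omega dA .
$$
Since $2|\alpha||\dbar\alpha|\le\kappa\rho|\alpha|^2
+|\dbar\alpha|^2/(\kappa\rho)$, it follows that
\begin{equation}\label{dual}
\int|\alpha|^2e^\omega dA\lesssim m_r(|\alpha|^2e^\omega)
+\int\frac{|\dbar\alpha|^2}{\kappa\rho}\,e^\omega dA .
\end{equation}

Let $\chi$ be smooth, supported in $|z|<1/2$ and equal to $1$ near $0$,
and let $\eta=z^{-1}\dbar\chi$. By \eqref{dual} and the Hahn--Banach
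theorem, there are functions $v$ on the disc $|z|<r$ and $v_0$ on its
boundary such that
$$
\int|v|^2\kappa\rho\,e^{-\omega}dA+m_r(|v_0|^2e^{-\omega})\lesssim1
$$
and, for all $\alpha$ as above,
$$
\int\eta\alpha\,dA=\frac1{2\pi i}\int_{|z|=r}v_0\alpha\,dz
-\int v\,\dbar\alpha\,dA .
$$
Taking $\alpha$ of compact support, we see that $\dbar v=\eta$. So
$f_r=\chi-zv$ is holomorphic for $|z|<r$, and $f_r(0)=1$. Now take
$\alpha$ equal to $0$ for $|z|\le1/2$ and to $z^j$ for $|z|\ge3/4$,
with $j\in\mathbb Z$. This shows that the Laurent series of $v$ in
$1/2<|z|<r$ is the Fourier series of $v_0$. Hence $f_r$ has boundary
values $-zv_0$ in $L^2$.

By \eqref{green}, the functions $u$ and $\sigma$ formed from $f_r$
satisfy $\int(\rho\sigma+u)\,dA\lesssim1$, uniformly in $r$. Let $f$ be
a locally uniform limit point of $f_r$ as $r\to1$. Then $f(0)=1$, and
$\|f\|\lesssim1$ by Fatou's lemma.
\end{proof}

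\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of (a) and (c), and the equality $\tilde\scM=g\scM$,
are the case $n=1$ of Theorem \ref{rank}. Conditions (b) and (c) are
equivalent because the real harmonic functions on $\D$ are the
functions $\log|g|^2$ with $g$ holomorphic and free of zeros. Given
$\varepsilon$, solve $\ddb\phi=\varepsilon\delta^{-2}$ and apply
Proposition \ref{exist}. The resulting module is regular by
Proposition \ref{division}.
\end{proof}

\section{Similarity of quotient modules}

\subsection{}
The module $\scQ_1(\scM_1,\scM_2)$ is the space on $\D$ with kernel
$K_1K_2$. Salinas \cite{Sa} asked whether it is subnormal when both
factors are, and Anand and Chavan \cite{AC} showed that it need not be.
Hyponormality, on the other hand, is inherited.

\begin{Lemma}\label{product}
If $\scM_1$ and $\scM_2$ are hyponormal modules in ${\rm B}_1(\D)$,
then so is the module with kernel $K_1K_2$.
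\end{Lemma}

\begin{proof}
Let $T_1,T_2$ be the coordinate multipliers on $\scM_1\otimes\scM_2$.
Put $C_i=[T_i^*,T_i]\ge0$, $Z=T_1-T_2$ and $\scN=\ker Z^*$. Let $S$ be
the common compression of $T_1$ and $T_2$ to $\scN$, so that
$S^*=T_1^*|_\scN$. For $x\in\scN$ and any $y$, we have
$$
\inner{T_1x}{Zy}=\inner{C_1x}{y},\qquad
\|Zy\|^2\ge\inner{(C_1+C_2)y}{y}\ge\inner{C_1y}{y}.
$$
So the component of $T_1x$ in $\overline{\ran Z}$ has squared norm at
most $\inner{C_1x}{x}=\|T_1x\|^2-\|S^*x\|^2$. This means that
$\|Sx\|\ge\|S^*x\|$.

The sum $\ran(T_1-z)+\ran(T_2-z)$ consists of all the functions
vanishing at $(z,z)$. Hence $\ran(S-z)=\{x\in\scN:x(z,z)=0\}$. Let
$\scN_0$ be the space of those $x\in\scN$ which vanish on the whole
diagonal, and let $S_0=S|_{\scN_0}$. For each $z\in\D$, the operator
$S_0-z$ is hyponormal and onto, and so invertible. Thus $S_0$ and
$S_0^{-1}$ are hyponormal with spectrum in $\T$, so both are
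contractions. It follows that $S_0$ is unitary and that $\scN_0$
reduces $S$. But $S^{*j}\to0$ strongly, since the kernel functions
span $\scM_1\otimes\scM_2$. Therefore $\scN_0=0$, and restriction to
the diagonal identifies $\scN$ with the space with kernel $K_1K_2$.
\end{proof}

Suppose now that $\scM_1$ and $\scM_2$ are regular. For $j\ge0$, let
$\scA_j$ be the module with kernel
$K_1(z,w)K_2(z,w)(1-z\bar w)^{-2j}$. By Lemma \ref{product} it is
regular, and its excess curvature is at least $1$. When $\scE\ge1$,
finiteness of the integral in \eqref{N} forces
$\liminf m_r(u)=0$, and then the boundary term vanishes by
\eqref{green}. So Theorem \ref{norm} gives
\begin{equation}\label{Aj}
\scA_j=\Big\{f\text{ holomorphic}:
\int_\D|f|^2\frac{\delta^{2j}}{K_1K_2}\,d\lambda<\infty\Big\},
\end{equation}
with equivalent norms. In particular, for regular modules Salinas'
question has a positive answer up to similarity.

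\subsection{}
For $f$ holomorphic on $\D^2$, write $f(z+t,z)=\sum f_j(z)t^j$, and let
$Jf=(f_0,\dots,f_{k-1})$. Up to normalization, this is the jet map of
\cite{DM}.

\begin{Proposition}\label{jets}
Let $\scM_1$ and $\scM_2$ be regular, and suppose that
$\delta|\partial\log K_1|$ is bounded. Then $J$ is a bounded map of
$\scM_1\otimes\scM_2$ onto $\scA_0\oplus\dots\oplus\scA_{k-1}$.
\end{Proposition}

\begin{proof}
First let both factors be the Hardy module; this case is known (cf.\
\cite{FR}). Here $\scA_j$ is the Bergman space $L_j$ for the weight
$\delta^{2j}$. On a homogeneous polynomial
$x=\sum_lc_lz_1^lz_2^{d-l}$ we have $x_j=z^{d-j}\sum_l\binom ljc_l$,
and the norm of $z^{d-j}$ in $L_j$ is comparable to $(d+1)^{-j-1/2}$.
The vectors
$$
(d+1)^{-j-1/2}\Big(\binom lj\Big)_{0\le l\le d},\qquad
0\le j\le\min(d,k-1),
$$
are linearly independent. As $d\to\infty$, their Gram matrix tends to
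that of the functions $s^j/j!$ in $L^2(0,1)$, which is invertible. So
$J$ is bounded and onto. The same then holds for vector-valued
functions.

In general, $(1-z\bar w)K_i(z,w)=F_i(z)F_i(w)^*$ for holomorphic rows
$F_i$, because the modules are contractive. The map
$x\mapsto f=(F_1(z_1)\otimes F_2(z_2))\,x$ is a co-isometry from a
vector-valued Hardy space of $\D^2$ onto $\scM_1\otimes\scM_2$. By
hypothesis, $\|F_1\|^2=\delta K_1$ varies by a bounded factor on each
disc of center $z$ and radius $\delta/4$. Hence
$\|F_1^{(l)}\|\lesssim\delta^{-l}\|F_1\|$, and the Leibniz rule gives
$$
\frac{|f_j|^2\delta^{2j-2}}{K_1K_2}\lesssim
\sum_{l\le j}\|x_l\|^2\delta^{2l}.
$$
By \eqref{Aj}, $J$ is bounded.

By the Hardy case, we can choose $x$ with $x_l=0$ for $l<j$ and with
$x_j$ any element of the vector-valued space $L_j$. Then $f_l=0$ for
$l<j$, and $f_j=(F_1\otimes F_2)x_j$. The functions of this form make
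up the space with kernel
$F_1(z)F_1(w)^*F_2(z)F_2(w)^*(1-z\bar w)^{-2j-2}$, which is $\scA_j$.
Descending induction on $j$ shows that $J$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
The condition on the curvatures says that
$\tilde K_1\tilde K_2\asymp|g|^2K_1K_2$ for a holomorphic $g$. The joint
eigenspace of the adjoint action on $\scQ_k$ over the point $(z,z)$ is
spanned by $K_1(\cdot,z)\otimes K_2(\cdot,z)$. The adjoint of a
similarity respects these eigenspaces, and so produces such a $g$.

Conversely, by Lemma \ref{gauge} we may multiply the functions in
$\scM_1$ and in $\tilde\scM_1$ by zero-free holomorphic functions so
that Proposition \ref{jets} applies. This changes neither the
curvatures nor the quotient modules. Then $J$ induces an isomorphism of
$\scQ_k$ onto $\bigoplus_{j<k}\scA_j$. Under it, $z_2$ acts as
multiplication by $z$, and $z_1-z_2$ acts as
$(f_0,\dots,f_{k-1})\mapsto(0,f_0,\dots,f_{k-2})$. Multiplication by
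$g$ commutes with both actions, and it maps $\scA_j$ isomorphically
onto $\tilde\scA_j$ by \eqref{Aj}.
\end{proof}

\section{Applications and Examples}

\subsection{}
A submodule $\scN$ has \emph{index one} if $\dim(\scN\ominus T\scN)=1$.
In the Bergman space, all nonzero singly generated submodules and all
nonzero submodules defined by zero sets are of this kind. Let $K_\scN$
be the reproducing kernel of $\scN$ on the diagonal.

\begin{Corollary}
Let $\scN$ and $\tilde\scN$ be submodules of index one of regular
modules of rank one, for instance of weighted Bergman spaces. They are
similar if and only if $K_{\tilde\scN}\asymp|g|^2K_\scN$ for a
meromorphic function $g$ on $\D$, and then $\tilde\scN=g\scN$. In
particular, $K_{\tilde\scN}\asymp K_\scN$ implies $\tilde\scN=\scN$.
\end{Corollary}

\begin{proof}
Hyponormality and condition (iii) of Proposition \ref{division} pass to
submodules. By continuity of the Fredholm index, $(T-z)\scN$ has
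codimension one in $\scN$ for all $z\in\D$. Let $h$ be a holomorphic
function whose zeros are exactly the common zeros of $\scN$, with
multiplicities. Then $h^{-1}\scN$ is a regular module in
${\rm B}_1(\D)$, with metric $|h|^{-2}K_\scN$. Do the same for
$\tilde\scN$, and apply Theorem \ref{main}.
\end{proof}

\subsection{}
In the two examples below we have $\tilde K\asymp K$. By the first
paragraph of the proof of Theorem \ref{rank}, a similarity would be
multiplication by a function $g$ with $|g|\asymp1$. Both $g$ and $1/g$
would then be multipliers. So it is enough to show that the two modules
differ as sets. We write $A^2$ for the Bergman space.

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm (i)}]
Let $Y$ be the space of $h\in A^2$ with $\delta|h|^2\to0$ as $|z|\to1$,
normed by $\|h\|_{A^2}+\sup\delta^{1/2}|h|$. We claim that
$hH^2\not\subseteq A^2$ for some $h\in Y$.

Otherwise, by the closed graph theorem, the norm of $h$ as a multiplier
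from $H^2$ to $A^2$ is at most $C\|h\|_Y$. For an automorphism $\theta$
of $\D$, the substitution $h\mapsto(h\circ\theta)\sqrt{\theta'}$
preserves both the multiplier norm and $\sup\delta^{1/2}|h|$. If $h$ is
a polynomial, the $A^2$ norm of the new function tends to $0$ as
$|\theta(0)|\to1$. So $\|h\|_{A^2}\le C\sup\delta^{1/2}|h|$ for all
polynomials. This is false for $h=\sum_{j\le d}2^{j/2}z^{2^j}$ with $d$
large, which proves the claim.

For such an $h$, let $\scM=A^2+hH^2$ be the space with kernel
$$
K(z,w)=\frac1{(1-z\bar w)^2}+\frac{h(z)\overline{h(w)}}{1-z\bar w}.
$$
It is a contractive module. Put $\Lambda_af=(f-f(a))/(z-a)$. For
$y\in A^2$ and $x\in H^2$,
$$
\Lambda_a(y+hx)=\Lambda_ay+x(a)\Lambda_ah+h\Lambda_ax\in\scM ,
$$
so $\scM\in{\rm B}_1(\D)$. We have $\delta^2K=1+\delta|h|^2\to1$. By
Cauchy's estimate $\delta^3|h'|^2\to0$, and hence $\delta^2\scK\to2$.
Yet $\scM\ne A^2$.
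\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm (ii)}]
Let $B$ be a Blaschke product with simple zeros $a_j$ and factors
$b_j$, and let $\tau_j>0$ satisfy $\sum\tau_j^2\le1$. Let $\scM$
consist of the functions
$$
f=B\Big(x+\sum_jc_j\,\frac{\tau_j\sqrt{1-|a_j|^2}}{z-a_j}\Big),
\qquad x\in H^2,\quad (c_j)\in\ell^2,
$$
with $\|f\|^2=\|f\|_{H^2}^2+\sum|c_j|^2\asymp\|x\|^2+\sum|c_j|^2$. Each
$c_j$ is a fixed multiple of $f(a_j)$, and $\scM$ is the set of all
$f\in H^2$ for which these numbers are square summable. Hence $\scM$
is a contractive subnormal module in ${\rm B}_1(\D)$, and
\begin{equation}\label{bubble}
\delta K\asymp|B|^2\Big(1+\sum_j\tau_j^2|b_j|^{-2}\Big).
\end{equation}
The construction is compatible with the substitutions
$f\mapsto(f\circ\theta)\sqrt{\theta'}$.

Let $d$ run through the sufficiently large powers of $2$, and put
$$
\Gamma_d=\{(l+il')/(8d):l,l'\in\mathbb Z,\ |l|,|l'|\le d\},\qquad
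\tau=d^{-3/2}.
$$
Choose automorphisms $\theta_d$ such that the images of the disc
$|w|\le1/2$ are disjoint and tend rapidly to the boundary. For $\scM$
we take the zeros $\theta_d(\alpha\pm\tau)$, and for $\tilde\scM$ the
zeros $\theta_d(\alpha\pm i\tau)$, where $\alpha\in\Gamma_d$. Each zero
is given the weight $\tau$. The Blaschke condition holds by the choice
of $\theta_d$, and the weights satisfy $\sum\tau_j^2\le1$ because
$\Gamma_d$ contributes $O(1/d)$ to this sum.

Fix $z$, and write $w=\theta_d^{-1}(z)$. Call the pair $(d,\alpha)$
\emph{near} if $|w-\alpha|<1/(16d)$. At most one pair is near. Summing
over all the other pairs, we have
\begin{equation}\label{far}
\sum\frac{\tau^2}{|w-\alpha|^2}\lesssim\sum_d\tau^2d^2\log d
=\sum_d\frac{\log d}d<\infty .
\end{equation}
The contributions of a pair to $|B|$ and to $|\tilde B|$ are
$$
\Big|\frac{(w-\alpha)^2-\tau^2}{(1-\bar\alpha w)^2-\tau^2w^2}\Big|
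\qquad\text{and}\qquad
\Big|\frac{(w-\alpha)^2+\tau^2}{(1-\bar\alpha w)^2+\tau^2w^2}\Big| .
$$
If the pair is not near, their ratio is $1+O(\tau^2/|w-\alpha|^2)$. By
\eqref{far}, the products over such pairs are comparable, and these
pairs add $O(1)$ to the sum in \eqref{bubble}. A near pair contributes
to \eqref{bubble} a factor comparable to $|w-\alpha|^4+\tau^4$, for
either module. Therefore $\tilde K\asymp K$.

Now fix $d$ and use $w$ as the coordinate. Let
$$
f=B\sum_{\alpha\in\Gamma_d,\ \re\alpha\le-1/16}
\frac{\tau}{w-\alpha-\tau},
$$
so that $\|f\|_\scM^2\asymp d^2$. Consider a zero
$\tilde a=\alpha'+i\tau$ of $\tilde B$ with $\alpha'\in\Gamma_d$ and
$\re\alpha'\ge1/16$. There each term of the sum has real part
$\gtrsim\tau$, so $|f(\tilde a)|\gtrsim\tau d^2|B(\tilde a)|$. The
comparison of products just made gives
$|B(\tilde a)|\asymp\tau|\tilde B'(\tilde a)|$. Hence, if
$f\in\tilde\scM$, its coefficient at $\tilde a$ satisfies
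$$
|\tilde c|\asymp\frac{|f(\tilde a)|}{\tau|\tilde B'(\tilde a)|}
\gtrsim\tau d^2=d^{1/2}.
$$
The number of such zeros is comparable to $d^2$, so
$\|f\|_{\tilde\scM}^2\gtrsim d\,\|f\|_\scM^2$. By the closed graph
theorem, $\scM\ne\tilde\scM$.
\end{proof}

\section{Some closing Remarks}

\subsection{}
Theorem \ref{norm} holds in every rank with no pinching assumption, but
the last assertion of Theorem \ref{rank} does not. Let $h$ be the
function in the proof of Theorem \ref{sharp}(i). The map
$(x,y)\mapsto(x,y+hx)$ changes the metric of the regular module
$H^2\oplus A^2$ by a bounded factor, and yet it does not preserve the
module. For arbitrary regular modules, Theorem \ref{norm} shows that a
map $\Phi$ with $\tilde K\asymp\Phi K\Phi^*$ is a similarity exactly
when the curvature integral in \eqref{N} for each module is finite on
the image of the other. We do not know whether it suffices to test this
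Carleson condition uniformly on normalized kernel functions. A positive
answer would give an explicit solution of Zhu's problem for every
finite index.

\subsection{}
In Theorem \ref{sharp}(ii), the curvature is concentrated in many very
small discs. This leaves open the case of curvature which grows faster
than $\delta^{-2}$ but varies slowly, as it does for Bergman spaces
with exponentially decreasing weights. It is natural to ask whether
Theorem \ref{main} remains true when $\scK^{-1/2}$ is comparable to a
Lipschitz function.

\subsection{}
Apart from Theorem \ref{quot}, our results concern one variable. On the
ball, the counterpart of Proposition \ref{division}(iii) is uniform
exactness of the Koszul complex. One would like to know when this
follows from a bound on the curvature, and what takes the place of the
identity \eqref{key}.

\end{document}
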